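\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath,enumerate,a4wide}
\usepackage[T1]{fontenc}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Z{\mathbf{Z}}
\def\1{\mathbf{1}}
\def\a{\alpha}
\def\e{\varepsilon}
\def\f{\varphi}
\def\p{\psi}
\def\om{\omega}
\def\E{{\mathcal E}}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\np}[1]{\langle #1\rangle}
\newcommand{\m}{\mathbf{M}}
\newcommand{\qq}{\mathcal{Q}}
\newcommand{\geom}{\mathbin{\dot\wedge}}

\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{remark}
\newtheorem{rqe}[lem]{Remark}

\begin{document}

\title[A short construction of the invariant measure]{Meromorphic maps with small topological degree: a short construction of the invariant measure}
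\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Diller, Dujardin and Guedj attached a canonical probability measure to every 1-stable meromorphic surface map with small topological degree and finite dynamical energy. They showed that it is invariant and mixing, that it gives no mass to pluripolar sets, and that on a projective surface it is the geometric intersection of the two invariant currents.

We give a short proof of these results. The measure is obtained from one unweighted energy, which is monotone in both its arguments up to a constant. Mixing and the geometric description then follow from a single convergence criterion.
\end{abstract}

\maketitle

\section*{Introduction}

The purpose of this article is to simplify the proof of the main results of Diller, Dujardin and Guedj \cite{ddg2} on the intersection of the invariant currents of a meromorphic surface map. The argument has a potential theoretic half, which applies to general pairs of currents, and a dynamical half. We first recall the setting.

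\medskip

Fix a compact connected K\"ahler surface $(X,\om)$ and a dominant meromorphic map $f:X\to X$. We suppose that $f$ is \emph{1-stable}, that is, $(f^n)^*=(f^*)^n$ on $H^{1,1}(X)$ for every $n$. We also suppose that it has \emph{small topological degree}: the number $\lambda_2$ of preimages of a generic point is less than the spectral radius $\lambda_1$ of $f^*$ on $H^{1,1}(X)$. By \cite{ddg1} the limits
$$
T^+=\lim \lambda_1^{-n}(f^n)^*\om \quad\text{and}\quad T^-=\lim\lambda_1^{-n}(f^n)_*\om
$$
exist, and their cohomology classes contain positive currents with bounded potentials. We scale $\om$ so that $\{T^+\}\cdot\{T^-\}=1$. On a projective surface $T^+$ is laminar and $T^-$ is woven.

The potentials of $T^\pm$ are in general unbounded, and three things have to be done:
\begin{itemize}
\item[-] define $T^+\wedge T^-$, continuously with respect to decreasing approximation of potentials;
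\item[-] prove that the resulting measure is invariant and mixing;
\item[-] recover it from the intersection points of the disks that make up $T^+$ and $T^-$.
\end{itemize}

\medskip
\begin{center}$\diamond$\end{center}
\medskip

Consider positive closed $(1,1)$ currents $S=\a+dd^c\f$ and $T=\beta+dd^c\p$ on $X$, where $\a,\beta$ are positive closed currents with bounded potentials and $\f,\p\le0$. Put $\f_j=\max(\f,-j)$ and $S_j=\a+dd^c\f_j$, and define $\p_j$, $T_j$ likewise. We say that $S$ has \emph{finite $T$-energy}, and write $S\in\E(T)$, if
\begin{equation}\label{eq:hyp}
\int_X(-\f_j)\,S_j\wedge T=o(j)\quad\text{as } j\to\infty .
\end{equation}
This is a reformulation of the condition used in \cite{ddg2}; see Remark \ref{rqe:defs}. We write $\np{S\wedge T}$ for the non-pluripolar product.

\begin{theo}\label{theo:intersect}
Suppose that $S\in\E(T)$ and $T\in\E(S)$. Then the measure $\mu=\np{S\wedge T}$, which charges no pluripolar set, has total mass $\{S\}\cdot\{T\}$ and the following properties.
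\begin{enumerate}[i.]
\item If $S^n=\a+dd^c\f^n\ge0$ and $T^n=\beta+dd^c\p^n\ge0$ with $\f^n\searrow\f$ and $\p^n\searrow\p$, then $S^n\in\E(T^n)$, $T^n\in\E(S^n)$, and $\np{S^n\wedge T^n}\to\mu$ weakly.
\item Both $S_j\wedge T$ and $S\wedge T_j$ converge to $\mu$ in total variation.
\end{enumerate}
\end{theo}

By the second item, $\mu$ is the measure denoted $\mu(\f,T)=\mu(\p,S)$ in \cite{ddg2}, and it is the classical product $S\wedge T$ whenever $\f$ is integrable with respect to $T$. Theorem 1 of \cite{ddg2} also assumes that $T$ charges no pluripolar set. We do not need this assumption.

The map $f$ has \emph{finite dynamical energy} if $T^+\in\E(T^-)$ and $T^-\in\E(T^+)$. The next statement is Theorem 2 of \cite{ddg2}.

\begin{theo}\label{theo:properties}
Let $f$ be 1-stable, with small topological degree and finite dynamical energy. Then the probability measure $\mu_f=\np{T^+\wedge T^-}$ is invariant and mixing. When $X$ is projective, it is the geometric intersection of the laminar structure of $T^+$ with the woven structure of $T^-$.
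\end{theo}

Two observations shorten the proofs. The first is that the energy
$$
E(u,T)=\int_X(-u)\,(2\a+dd^cu)\wedge T
$$
satisfies an exact identity in each variable, with no multiplicative loss (Lemma \ref{lem:energy}). Hence \eqref{eq:hyp} passes uniformly to all less singular pairs of currents, and Theorem \ref{theo:intersect} follows at once. No weights are needed, and plurifine locality is used only in its classical form, not relative to a singular current. The second is that mixing, geometric intersection, and the fact that $T^+$ charges no pluripolar set are three applications of one criterion (Proposition \ref{pro:key}), whose proof uses the same identity. In particular we do not use the structure theory of laminar currents \cite{structure}. Nor do we separate the cases where the potentials of $T^+$ are or are not integrable with respect to $T^-$, or modify the transverse measures.

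\medskip

Many of the ingredients are borrowed. Non-pluripolar products come from \cite{bt2,gz2,begz}, and the deduction of continuity from a uniform tail estimate is that of Guedj and Zeriahi \cite{gz2}. Up to sign and normalization, $E$ is the Aubin--Mabuchi energy relative to $T$. In the absolute case, the description of full mass by sublinear growth of this energy is due to Darvas \cite{darvas}. Lemma \ref{lem:energy} replaces the two weighted inequalities of \cite[\S1.3]{ddg2}. The closest later work on Theorem \ref{theo:intersect} is Vu's theory of relative non-pluripolar products \cite{vu}, which gives monotonicity and continuity in all dimensions by way of a uniform quasi-continuity theorem.

The general scheme for mixing is that of Bedford and Smillie \cite{bs}, and Lemma \ref{lem:rigid} adapts the extremality argument for Green currents found in \cite{sibony}. Gradient norms relative to a current were used by Bedford and Diller \cite{bd}. The idea of balancing the gradient of a cutoff against an $O(r^2)$ mass estimate is Dujardin's \cite{isect,birat}. Proposition \ref{pro:key} isolates what these arguments and those of \cite{ddg2} have in common. For recent accounts following the original method, see \cite{survey} and, for toric maps, \cite{dr}.

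\medskip
\begin{center}$\diamond$\end{center}
\medskip

The paper is organized as follows. Theorem \ref{theo:intersect} and the convergence criterion are proved in \S\ref{sec:pluripot}, and Theorem \ref{theo:properties} in \S\ref{sec:measure}. We rely on standard pluripotential theory and on the properties of $T^\pm$ established in \cite{ddg1}, which are stated where needed. No result of \cite{ddg2} is used. We do not revisit the criteria for finite energy or the examples given there.

\section{Energy and intersection of currents}\label{sec:pluripot}

In this section $f$ plays no role. Throughout the paper $A,R,S,T$, with or without indices, denote positive closed $(1,1)$ currents, and $\norm{\cdot}$ is the total variation of a measure. We write $\a_u=\a+dd^cu$, and call $u$ \emph{$\a$-psh} if its sum with any local potential of $\a$ is plurisubharmonic (psh). Such a function is the difference of a quasi-psh function and a bounded quasi-psh function.

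\subsection{Classical tools}\label{subs:tools}

\subsubsection*{Wedge products \cite{bt1,demailly}}
If the local potentials $u$ of $R$ are locally integrable with respect to $R'$, then $R\wedge R':=dd^c(uR')$ is a positive measure. This product is symmetric and additive, and on $X$ it has mass $\{R\}\cdot\{R'\}$. It is weakly continuous when the potentials of one factor decrease, and when those of both factors decrease to bounded limits. Quasi-psh functions are integrable against any product of two currents with bounded potentials. If $u$ is a difference of bounded quasi-psh functions on $X$, then $\int(-u)\,dd^cu\wedge R=\int du\wedge d^cu\wedge R\ge0$.

\subsubsection*{Regularization \cite{bk}}
If $\Omega$ is a K\"ahler form on $X$, every $\Omega$-psh function is a decreasing limit of smooth $\Omega$-psh functions.

\subsubsection*{Non-pluripolar products \cite{bt2}, \cite[\S1]{begz}}
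For psh functions $u,v$ with truncations $u_j=\max(u,-j)$ and $v_j=\max(v,-j)$, the measures $\1_{\{u>-j,\,v>-j\}}\,dd^cu_j\wedge dd^cv_j$ increase to a Borel measure $\np{dd^cu\wedge dd^cv}$. It depends only on the two currents, charges no pluripolar set, and is the usual product if $u$ and $v$ are bounded. The construction is symmetric, bilinear and invariant under biholomorphisms. It is also \emph{local}: if $w$ is psh, replacing $u$ by $\max(u,w)$ does not change the product on $\set{u>w}$. All these properties are formal consequences of Bedford--Taylor locality for bounded functions.

\medskip

We record two consequences. First,
\begin{equation}\label{eq:fatou}
\np{R\wedge R'}\le R\wedge R'\quad\text{if $R$ has locally bounded potentials.}
\end{equation}
Indeed, let $R'=dd^cv$. By locality, $\1_{\{v>-j\}}\np{R\wedge R'}$ is dominated by $R\wedge dd^cv_l$ for all $l\ge j$, hence by the weak limit $R\wedge R'$. The same reasoning on a Riemann surface gives
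\begin{equation}\label{eq:fatou1}
\1_{\{u>-j\}}\,dd^cu_j\le dd^cu\quad\text{for subharmonic } u\not\equiv-\infty .
\end{equation}

Second, if $u,v$ are quasi-psh on $X$, $u$ is bounded and $v$ is integrable with respect to $R$, then
\begin{equation}\label{eq:stokes}
\int u\,dd^cv\wedge R=\int v\,dd^cu\wedge R .
\end{equation}
To see this, choose $\Omega$ so that both functions are $\Omega$-psh, and take smooth $\Omega$-psh functions $u_k\searrow u$. The formula holds for $u_k$ by definition. Since $\Omega_{u_k}\wedge R\to\Omega_u\wedge R$ and $v$ is upper semicontinuous, we get ``$\le$'' in the limit. Regularizing $v$ instead gives ``$\ge$''. By linearity, \eqref{eq:stokes} extends to differences of such functions.

\subsection{The energy}

For a bounded $\a$-psh function $u\le0$, set
$$
E(u,T)=\int(-u)\,(\a+\a_u)\wedge T .
$$
Since $\int(-u)\,dd^cu\wedge T\ge0$, we have
\begin{equation}\label{eq:compare}
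\int(-u)\,\a_u\wedge T\le E(u,T)\le2\int(-u)\,\a_u\wedge T .
\end{equation}
So $S\in\E(T)$ means exactly that $E(\f_j,T)=o(j)$.

\begin{lem}\label{lem:energy}
Let $u\le v\le0$ be bounded $\a$-psh functions. Let $T=\beta+dd^c\p$ and $T'=\beta+dd^c\p'$ with $\p\le\p'\le0$. Then
\begin{align}
E(u,T)-E(v,T)&=\int(v-u)\,(\a_u+\a_v)\wedge T\ \ge\ 0,\label{eq:first}\\
E(u,T')-E(u,T)&=\int(\p'-\p)\,(\a^2-\a_u^2)\ \le\ \int(-\p)\,\a^2\ <\ \infty.\label{eq:second}
\end{align}
\end{lem}

\begin{proof}
For \eqref{eq:first}, expand both sides and apply \eqref{eq:stokes} with $R=T$. For \eqref{eq:second}, apply \eqref{eq:stokes} to $u$ and $\p'-\p$ with $R=\a+\a_u$, and note that $dd^cu\wedge(\a+\a_u)=\a_u^2-\a^2$.
\end{proof}

By \eqref{eq:first}, subtracting a constant from $\f$ changes $E(\f_j,T)$ by $O(1)$. Thus condition \eqref{eq:hyp} does not depend on the normalization of $\f$.

\begin{rqe}\label{rqe:defs}
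Finite energy is expressed in two equivalent ways in \cite{ddg2}. We check directly that each of them gives \eqref{eq:hyp}. The first asks for an unbounded convex increasing function $\chi:(-\infty,0]\to(-\infty,0]$ such that
$$
\int(-\chi\circ\f_j)\,\a\wedge T+\int\chi'\circ\f_j\,d\f_j\wedge d^c\f_j\wedge T=\int(-\chi\circ\f_j)\,S_j\wedge T
$$
stays bounded. By convexity $\abs{t}/j\le\chi(t)/\chi(-j)$ on $[-j,0]$, and \eqref{eq:hyp} follows.

The second asks that the increasing limit $\mu(\f,T)$ of the measures $\1_{\{\f>-j\}}S_j\wedge T$ have full mass, that is, $S_j\wedge T(\f\le-j)\to0$. In that case
$$
\frac1j\int(-\f_j)\,S_j\wedge T\le S_j\wedge T(\f\le-j)+\int\min(-\f/j,1)\,d\mu(\f,T)\longrightarrow0
$$
by dominated convergence, because $\mu(\f,T)$ is carried by $\set{\f>-\infty}$. Conversely, \eqref{eq:hyp} clearly implies $S_j\wedge T(\f\le-j)\to0$.
\end{rqe}

\subsection{Proof of Theorem \ref{theo:intersect}}

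Put $m=\{S\}\cdot\{T\}$. Let $S'=\a+dd^c\f'$ and $T'=\beta+dd^c\p'$ be any positive currents with $\f\le\f'\le0$ and $\p\le\p'\le0$. By \eqref{eq:compare} and Lemma \ref{lem:energy},
$$
\int(-\f'_j)\,S'_j\wedge T'\le E(\f'_j,T')\le E(\f_j,T')\le E(\f_j,T)+\int(-\p)\,\a^2 .
$$
The same holds with the two currents exchanged. So there is a sequence $\e_j\to0$, \emph{independent of $\f'$ and $\p'$}, such that
\begin{equation}\label{eq:tail}
\int(-\f'_j)\,S'_j\wedge T'\le j\e_j\quad\text{and}\quad\int(-\p'_j)\,S'\wedge T'_j\le j\e_j .
\end{equation}
In particular $S'\in\E(T')$ and $T'\in\E(S')$.

Use the first inequality with $\p'_j$ in place of $\p'$, and the second with $\f'_j$ in place of $\f'$. They show that $S'_j\wedge T'_j$, which has mass $m$, gives mass at most $2\e_j$ to the complement of $O_j=\{\f'>-j,\ \p'>-j\}$. On $O_j$ it coincides with $\np{S'\wedge T'}$, and the sets $O_j$ increase to the complement of a pluripolar set. Therefore
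\begin{equation}\label{eq:uniform}
\np{S'\wedge T'}(X)=m\quad\text{and}\quad\norm{\np{S'\wedge T'}-S'_j\wedge T'_j}\le4\e_j .
\end{equation}

For item \emph{i}, we may assume that $\f^n,\p^n\le0$ after subtracting a constant from all potentials. For fixed $j$ we have $S^n_j\wedge T^n_j\to S_j\wedge T_j$, since the potentials are bounded and decrease. As \eqref{eq:uniform} is uniform in $n$, we conclude that $\np{S^n\wedge T^n}\to\mu$.

Item \emph{ii} is the case $R=T$ of the next lemma, together with its symmetric counterpart.

\begin{lem}\label{lem:sub}
Under the hypotheses of Theorem \ref{theo:intersect}, if $R\le T$ is positive and closed on an open subset of $X$, then $\norm{\np{S\wedge R}-S_j\wedge R}\le2\e_j$.
\end{lem}

\begin{proof}
By \eqref{eq:fatou} we have $\np{S_j\wedge T}\le S_j\wedge T$. Both sides have mass $m$ by \eqref{eq:uniform}, so they are equal. The inequalities \eqref{eq:fatou} for $(S_j,R)$ and $(S_j,T-R)$ thus add up to an equality, and so $S_j\wedge R=\np{S_j\wedge R}$. By locality, $S_j\wedge R=\np{S\wedge R}$ on $\set{\f>-j}$.

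In particular $S_j\wedge T$ and $\mu$ agree on $\set{\f>-j}$. They therefore give the same mass to $\set{\f\le-j}$, and this mass is at most $\e_j$ by \eqref{eq:tail}. Since $S_j\wedge R\le S_j\wedge T$ and $\np{S\wedge R}\le\mu$, the lemma follows.
\end{proof}

\subsection{A convergence criterion}

For a smooth real function $g$, put $\norm{dg}_R^2=\int dg\wedge d^cg\wedge R$. By the Stokes and Cauchy--Schwarz formulas, for every smooth $1$-form $\eta$ on $X$ we have
\begin{equation}\label{eq:closed}
\abs{\int g\,d\eta\wedge T}\le C(\eta,T)\norm{dg}_T .
\end{equation}

\begin{pro}\label{pro:key}
Suppose that $S\in\E(T)$ and $T\in\E(S)$. For each $n$, let $R_n\le T$ be positive and closed on an open set $W_n$, and let $g_n$ be a smooth function with compact support in $W_n$. Assume that $\sup\abs{g_n}$ and $\norm{dg_n}_{R_n}$ are bounded, and that $g_nR_n\to0$ weakly on $X$. Then
$$
\int g_n\,\np{S\wedge R_n}\longrightarrow0 .
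$$
\end{pro}

\begin{proof}
By Lemma \ref{lem:sub} it is enough to show that $\int g_n\,S_j\wedge R_n\to0$ for fixed $j$. Write $S_j=\theta+dd^cu$ with $\theta$ smooth and $u$ bounded. Choose a K\"ahler form $\Omega\ge\theta$ and smooth $\Omega$-psh functions $u_k\searrow u$, normalized so that $u_k\le0$.

Let $e_k=E(u_k,T)$, computed with $\Omega$ in place of $\a$. This sequence is bounded, and increasing by \eqref{eq:first}. Let $e$ be its limit. For $l\ge k$, \eqref{eq:first} also gives
$$
\norm{d(u_k-u_l)}_T^2=\int(u_k-u_l)\,(\Omega_{u_l}-\Omega_{u_k})\wedge T\le e_l-e_k\le e-e_k .
$$
Since $R_n\le T$ and $R_n$ is closed near the support of $g_n$, we infer
$$
\abs{\int g_n\,dd^c(u_l-u_k)\wedge R_n}=\abs{\int dg_n\wedge d^c(u_l-u_k)\wedge R_n}\le\norm{dg_n}_{R_n}\sqrt{e-e_k}.
$$
Letting $l\to\infty$, we get
$$
\abs{\int g_n\,S_j\wedge R_n}\le\abs{\int g_n\,(\theta+dd^cu_k)\wedge R_n}+\norm{dg_n}_{R_n}\sqrt{e-e_k}.
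$$
The form $\theta+dd^cu_k$ is smooth, so the first term on the right tends to $0$ as $n\to\infty$. It remains to let $k\to\infty$.
\end{proof}

\section{The invariant measure}\label{sec:measure}

From now on $f$ is as in Theorem \ref{theo:properties}. We use the following facts from \cite[\S\S2--3]{ddg1}, which do not involve finite energy.
\begin{enumerate}
\item[(F1)] $(f^n)^*T^+=\lambda_1^nT^+$ and $f_*T^-=\lambda_1T^-$. For every K\"ahler form $\Omega$, the sequence $\lambda_1^{-n}(f^n)^*\Omega$ converges to a multiple of $T^+$.
\item[(F2)] $T^\pm=\om^\pm+dd^cG^\pm$, where $\om^\pm\ge0$ have bounded potentials, and $G^+$ is the sum of a series $\sum_{n\geq0}\lambda_1^{-n}\Gamma^+\circ f^n$ converging in $L^1(X)$. In particular its tail $\lambda_1^{-n}G^+\circ f^n$ tends to $0$ in $L^1(X)$.
\item[(F3)] $T^+$ charges no curve \cite[Theorem 2.4]{ddg1}.
\end{enumerate}
By Theorem \ref{theo:intersect}, $\mu_f=\np{T^+\wedge T^-}$ is a probability measure that charges no pluripolar set. For each $n$, we remove from the target the critical values of $f^n$ and the image of its indeterminacy set. This yields an unramified covering $f^n:U_n\to V_n$ of degree $\lambda_2^n$ between dense Zariski open sets. Their complements are negligible for both $\mu_f$ and $T^+$.

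\subsection{Invariance and rigidity}

\begin{pro}\label{pro:inv}
The measure $\mu_f$ is invariant.
\end{pro}

\begin{proof}
Let $\tau_i$ be the inverse branches of $f$ on a small ball in $V_1$. By (F1), $\tau_i^*T^+=\lambda_1^{-1}T^+$ and $\sum\tau_i^*T^-=\lambda_1T^-$. So on this ball
$$
f_*\mu_f=\sum_i\np{\tau_i^*T^+\wedge\tau_i^*T^-}=\lambda_1^{-1}\Big\langle T^+\wedge\sum_i\tau_i^*T^-\Big\rangle=\mu_f .
$$
As $U_1$ and $V_1$ have full measure, this proves the claim.
\end{proof}

\begin{lem}\label{lem:rigid}
Let $A$ and $A_p$, $p\ge1$, be positive closed currents on $X$ dominated by $T^+$. If $A=\lambda_1^{-p}(f^p)^*A_p$ on $U_p$ for every $p$, then $A$ is a multiple of $T^+$.
\end{lem}

\begin{proof}
Both sides of the equality are dominated by $T^+$, so by (F3) it holds on all of $X$. Write $T^+=\theta+dd^cG$ and $A_p=\theta_p+dd^cu_p$, where $\theta,\theta_p$ are harmonic forms and $G,u_p$ have mean zero. The classes of the $A_p$ are bounded, so the $\theta_p$ form a bounded sequence in a finite dimensional space.

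Since $A_p$ and $T^+-A_p$ are positive, $u_p$ and $G-u_p$ are $C\om$-psh with $C$ independent of $p$. Having mean zero, they are uniformly bounded above. As $G-G^+$ is bounded, we get $G^+-C'\le u_p\le C'$. By (F2), $\lambda_1^{-p}u_p\circ f^p\to0$ in $L^1$, whence
$$
A=\lim\lambda_1^{-p}(f^p)^*\theta_p .
$$
Pass to a subsequence along which $\theta_p$ converges, and expand $\theta_p$ in a basis of harmonic forms. Each basis element is a difference of K\"ahler forms, so the limit is a multiple of $T^+$ by (F1).
\end{proof}

The next fact is needed only in \S\ref{subs:isect}. As in \cite{ddg2}, we split off the pluripolar part of $T^+$. Here it is shown to be closed by the usual Skoda--El Mir argument rather than by laminarity.

\begin{pro}\label{pro:plp}
The current $T^+$ charges no pluripolar set.
\end{pro}

\begin{proof}
Countable unions of pluripolar sets are pluripolar, so there is a pluripolar set $P$ of maximal $T^+$-mass. Every pluripolar set lies in the polar set of an $\om$-psh function \cite[Theorem 7.2]{gz1}, so we may take $P=\set{v=-\infty}$ with $v$ $\om$-psh. Let $v_k\searrow v$ be smooth and $\om$-psh, normalized so that $v_k\le0$. For $t>0$ the function $g=e^{tv_k}$ satisfies $0\le g\le1$ and $dd^cg\ge-t\om$. Hence
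\begin{equation}\label{eq:exp}
\norm{dg}_{T^+}^2=\int(1-g)\,dd^cg\wedge T^+\le\int(t\om+dd^cg)\wedge T^+=t\,\{\om\}\cdot\{T^+\}.
\end{equation}
Letting $k\to\infty$ and then $t\to0$ in \eqref{eq:closed}, we see that $\1_{X\setminus P}T^+$ is closed. So is $A=\1_PT^+$.

Now $T^+=A+(T^+-A)$ is the unique splitting of $T^+$ into a part carried by a pluripolar set and a part charging no such set. Local biholomorphisms respect this splitting, so $A=\lambda_1^{-p}(f^p)^*A$ on $U_p$. By Lemma \ref{lem:rigid}, either $A=0$ or $T^+$ is carried by $P$. In the latter case $e^{v_k}T^+\to0$. Then \eqref{eq:exp} and Proposition \ref{pro:key} give $\int e^v\,d\mu_f=0$, which contradicts $\mu_f(P)=0$.
\end{proof}

\subsection{Mixing}

\begin{thm}\label{thm:mixing}
The measure $\mu_f$ is mixing.
\end{thm}

\begin{proof}
By invariance and density, it suffices to show that
$$
\int k\cdot h\circ f^n\,d\mu_f\longrightarrow\int k\,d\mu_f\int h\,d\mu_f
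$$
for smooth functions $h,k$ with $0\le h\le1$.

\smallskip

\noindent\emph{Step 1: the gradient of $h\circ f^n$.} Since $T^+=\lambda_1^{-n}(f^n)^*T^+$, a change of variables on $U_n$ gives
$$
\norm{d(h\circ f^n)}_{T^+}^2=(\lambda_2/\lambda_1)^n\norm{dh}_{T^+}^2\longrightarrow0 .
$$
The function $h\circ f^n$ is smooth off the finite indeterminacy set $I_n$ of $f^n$, which we remove with a cutoff. The mass of $T^+$ in a ball of radius $\rho$ is $O(\rho^2)$. So a standard cutoff $\zeta$, equal to $0$ within distance $\rho$ of $I_n$ and to $1$ beyond distance $2\rho$, has $\norm{d\zeta}_{T^+}$ bounded independently of $\rho$. Averaging $N$ such cutoffs, with gradients supported in disjoint shells, divides the bound by $\sqrt N$. Multiplying $h\circ f^n$ by suitable averages, we obtain smooth functions $0\le h_n\le1$ with
$$
\norm{dh_n}_{T^+}\to0\quad\text{and}\quad h_n-h\circ f^n\to0\ \text{ in } L^1(\mu_f+T^+\wedge\om).
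$$

\noindent\emph{Step 2: cluster values.} Let $A$ be the limit of $(h\circ f^n)\,T^+$ along a subsequence $(n_i)$. Then $0\le A\le T^+$, and $A$ is closed by \eqref{eq:closed} applied to $h_n$. Given $p$, let $A_p$ be a cluster value of $(h\circ f^{n_i-p})\,T^+$. It has the same two properties. On $U_p$, where $f^p$ is a local biholomorphism, we can pass to the limit in
$$
(h\circ f^{n_i})\,T^+=\lambda_1^{-p}(f^p)^*\big((h\circ f^{n_i-p})\,T^+\big).
$$
Lemma \ref{lem:rigid} then shows that $A=cT^+$ for some constant $c$.

\smallskip

\noindent\emph{Step 3: conclusion.} Apply Proposition \ref{pro:key} with $S=T^-$, $R_i=T=T^+$ and $g_i=k\,(h_{n_i}-c)$. We get $\int k\cdot h\circ f^{n_i}\,d\mu_f\to c\int k\,d\mu_f$. The choice $k=1$ and invariance give $c=\int h\,d\mu_f$. Since the currents $(h\circ f^n)\,T^+$ have bounded mass, every subsequence contains one to which this applies. The theorem follows.
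\end{proof}

\subsection{Geometric intersection}\label{subs:isect}

Assume now that $X$ is projective. Two generic linear pencils define a rational map $\pi$ from $X$ to $\C^2\simeq\R^4$, which is a local biholomorphism on a dense Zariski open set $X^\circ$. Fix a sequence $r_n\searrow0$ such that each $r_n/r_{n+1}$ is an integer, and let $a\in\R^4$. We denote by $\qq_n$ the family of preimages under $\pi$ of the open cubes of the grid $a+r_n\Z^4$, and by $W_n$ their union.

By \cite{ddg1}, the currents $T^\pm$ are \emph{strongly approximable}; see also \cite[\S1.3]{ddg3}. What we use of this is that, for generic subdivisions, there are positive closed currents $T^\pm_{\qq_n}\le T^\pm$ on $W_n$, increasing with $n$, with two properties. In each cube $Q\in\qq_n$ they are integrals
$$
T^\pm_Q=\int[\Delta]\,d\nu^\pm_Q(\Delta)
$$
over families of closed analytic curves of $Q$. Moreover, on each compact set $K\subset X^\circ$ the mass of the remainder satisfies
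\begin{equation}\label{eq:mass}
\m_K\big(T^\pm-T^\pm_{\qq_n}\big)\le C_K\,r_n^2 .
\end{equation}
The curves of $T^+_Q$ are disjoint, but this will not matter. The \emph{geometric intersection} at level $n$ is the measure
$$
T^+_{\qq_n}\geom T^-_{\qq_n}=\sum_{Q\in\qq_n}\iint[\Delta\cap\Delta']\,d\nu_Q^+(\Delta)\,d\nu_Q^-(\Delta'),
$$
where $[\Delta\cap\Delta']$ counts isolated intersection points with multiplicity. We must show that these measures increase to $\mu_f$.

The following form of Fubini's theorem is standard (compare \cite{isect,ddg2}). We include its proof.

\begin{lem}\label{lem:fubini}
Let $R=\int R_t\,d\nu(t)$ be an integral of positive closed currents on an open set. Let $\Delta$ be a curve on no component of which a local potential of $R$ is identically $-\infty$. Then the same is true of $R_t$ for almost every $t$, and $R\wedge[\Delta]=\int R_t\wedge[\Delta]\,d\nu(t)$.
\end{lem}

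\begin{proof}
Take relatively compact coordinate balls $B'\Subset B$. For a positive closed current $A$, let $u_A\le0$ be the Newtonian potential of the trace measure of $A|_B$, scaled so that it differs in $B$ from a psh potential of $A$ by a harmonic function. Then $\theta_A=A-dd^cu_A$ has harmonic coefficients. By the mean value formula, they are obtained on $B'$ by integrating $A|_B$ against a bounded kernel.

Hence $u_R=\int u_{R_t}\,d\nu$ and $\theta_R=\int\theta_{R_t}\,d\nu$ pointwise on $B'$, with $\sup_{B'}\abs{\theta_{R_t}}\le C\,\m_B(R_t)$. As $u_R$ is integrable on $\Delta\cap B'$ and $u_{R_t}\le0$, the function $u_{R_t}$ is integrable on $\Delta\cap B'$ for almost every $t$. We conclude by applying Fubini's theorem to the formula
$$
\int g\,A\wedge[\Delta]=\int_\Delta(g\,\theta_A+u_A\,dd^cg),\qquad g\in\mathcal C_c^\infty(B').\qedhere
$$
\end{proof}

\begin{pro}\label{pro:cube}
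In every cube $Q$ we have $T_Q^+\geom T_Q^-=\np{T_Q^+\wedge T_Q^-}$.
\end{pro}

\begin{proof}
By Proposition \ref{pro:plp}, $\nu_Q^+$-almost every curve $\Delta$ has no component in $\set{G^-=-\infty}$. Let $R$ be positive and closed on $Q$, and suppose that either $R\le T^-$ or $R$ has locally bounded potentials. Its potentials are then locally bounded below by $G^-$ up to a constant, so we can define
$$
I(R)=\int R\wedge[\Delta]\,d\nu_Q^+(\Delta).
$$
This measure is additive in $R$. If $R$ has bounded potentials, then $I(R)=R\wedge T_Q^+$ by Fubini's theorem. In general, write $R=dd^cu$ locally. By locality, \eqref{eq:fatou}, and \eqref{eq:fatou1} on the normalization of each $\Delta$,
$$
\1_{\{u>-j\}}\np{R\wedge T_Q^+}\le\1_{\{u>-j\}}\,dd^cu_j\wedge T_Q^+=\1_{\{u>-j\}}\,I(dd^cu_j)\le I(R).
$$
Therefore
\begin{equation}\label{eq:slice}
\np{R\wedge T_Q^+}\le I(R).
\end{equation}

For $R=T^-$ this is an equality. Indeed, let $T^-_j=\om^-+dd^c\max(G^-,-j)$, so that $T_j^-\wedge[\Delta]\to T^-\wedge[\Delta]$ for almost every $\Delta$. For a test function $g\ge0$, Fatou's lemma and Lemma \ref{lem:sub} give
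$$
\int g\,I(T^-)\le\liminf_j\int g\,T_j^-\wedge T_Q^+=\int g\,\np{T^-\wedge T_Q^+}.
$$
So the inequalities \eqref{eq:slice} for $T_Q^-$ and $T^--T_Q^-$ add up to an equality of finite measures, and $\np{T_Q^-\wedge T_Q^+}=I(T_Q^-)$.

Finally, for almost every $\Delta$, Lemma \ref{lem:fubini} shows that $\nu_Q^-$-almost every $\Delta'$ has no component in common with $\Delta$, and that $T_Q^-\wedge[\Delta]=\int[\Delta\cap\Delta']\,d\nu_Q^-(\Delta')$. Thus $I(T_Q^-)=T_Q^+\geom T_Q^-$.
\end{proof}

\begin{thm}\label{thm:geom}
For Lebesgue almost every $a$, and any currents $T^\pm_{\qq_n}$ as above, the measures $\mu_n=T^+_{\qq_n}\geom T^-_{\qq_n}$ increase to $\mu_f$.
\end{thm}

\begin{proof}
Proposition \ref{pro:cube} and bilinearity give, on $W_n$,
\begin{equation}\label{eq:defect}
0\le\mu_f-\mu_n\le\np{T^-\wedge(T^+-T^+_{\qq_n})}+\np{T^+\wedge(T^--T^-_{\qq_n})}.
\end{equation}
For $\delta>0$, choose $\xi\in\mathcal C_c^\infty(X^\circ)$ with $0\le\xi\le1$ and $\int\xi\,d\mu_f\ge1-\delta$. Choose also a smooth $\Z^4$-periodic function $0\le\kappa\le1$, vanishing near the walls of the unit grid, with mean at least $1-\delta$. Set
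$$
g_n=\xi\cdot\kappa\big((\pi-a)/r_n\big).
$$
This function has compact support in $W_n$, and $\abs{dg_n}=O(1/r_n)$. For $R_n=T^\pm-T^\pm_{\qq_n}$, the estimate \eqref{eq:mass} shows that $\norm{dg_n}_{R_n}$ is bounded and that $g_nR_n\to0$. Proposition \ref{pro:key} thus applies to both terms on the right of \eqref{eq:defect}, and $\int g_n\,d(\mu_f-\mu_n)\to0$. It follows that
$$
\liminf_n\norm{\mu_f-\mu_n}\le\ell_\delta(a):=\liminf_n\int(1-g_n)\,d\mu_f .
$$

For each $n$, the average of $\int(1-g_n)\,d\mu_f$ over $a\in\R^4/r_1\Z^4$ is at most $2\delta$. By Fatou's lemma, so is the average of $\ell_\delta$. Hence $\inf_{p\ge1}\ell_{1/p}(a)=0$ for almost every $a$, and for such $a$ we have $\liminf\norm{\mu_f-\mu_n}=0$.

Since the sets $W_n$ decrease, we also have $\mu_f(X\setminus W_n)\le\ell_\delta(a)$ for every $\delta$. So each $W_n$ has full measure. By Proposition \ref{pro:cube} and bilinearity, $\mu_n\le\mu_{n+1}\le\mu_f$, and we conclude that $\mu_n\nearrow\mu_f$.
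\end{proof}

Proposition \ref{pro:inv} and Theorems \ref{thm:mixing} and \ref{thm:geom} together prove Theorem \ref{theo:properties}.

\begin{thebibliography}{DDG3}

\bibitem[BD]{bd} E. Bedford and J. Diller, \emph{Energy and invariant measures for birational surface maps}, Duke Math. J. 128 (2005), 331--368.

\bibitem[BS]{bs} E. Bedford and J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. III. Ergodicity, exponents and entropy of the equilibrium measure}, Math. Ann. 294 (1992), 395--420.

\bibitem[BT1]{bt1} E. Bedford and B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.

\bibitem[BT2]{bt2} E. Bedford and B. A. Taylor, \emph{Fine topology, \v Silov boundary, and $(dd^c)^n$}, J. Funct. Anal. 72 (1987), 225--251.

\bibitem[BK]{bk} Z. B\l ocki and S. Ko\l odziej, \emph{On regularization of plurisubharmonic functions on manifolds}, Proc. Amer. Math. Soc. 135 (2007), 2089--2093.

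\bibitem[BEGZ]{begz} S. Boucksom, P. Eyssidieux, V. Guedj and A. Zeriahi, \emph{Monge-Amp\`ere equations in big cohomology classes}, Acta Math. 205 (2010), 199--262.

\bibitem[Da]{darvas} T. Darvas, \emph{Weak geodesic rays in the space of K\"ahler potentials and the class $\E(X,\om)$}, J. Inst. Math. Jussieu 16 (2017), 837--858.

\bibitem[De]{demailly} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, Chapter III.

\bibitem[DDG1]{ddg1} J. Diller, R. Dujardin and V. Guedj, \emph{Dynamics of meromorphic maps with small topological degree I: from cohomology to currents}, Indiana Univ. Math. J. 59 (2010), 521--561.

\bibitem[DDG2]{ddg2} J. Diller, R. Dujardin and V. Guedj, \emph{Dynamics of meromorphic mappings with small topological degree II: energy and invariant measure}, Comment. Math. Helv. 86 (2011), 277--316; arXiv:0805.3842.

\bibitem[DDG3]{ddg3} J. Diller, R. Dujardin and V. Guedj, \emph{Dynamics of meromorphic maps with small topological degree III: geometric currents and ergodic theory}, Ann. Sci. \'Ec. Norm. Sup\'er. 43 (2010), 235--278.

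\bibitem[DR]{dr} J. Diller and R. Roeder, \emph{Energy, equilibrium measure and entropy for toric surface maps}, arXiv:2509.04278.

\bibitem[Du1]{isect} R. Dujardin, \emph{Sur l'intersection des courants laminaires}, Publ. Mat. 48 (2004), 107--125.

\bibitem[Du2]{structure} R. Dujardin, \emph{Structure properties of laminar currents on $\mathbf P^2$}, J. Geom. Anal. 15 (2005), 25--47.

\bibitem[Du3]{birat} R. Dujardin, \emph{Laminar currents and birational dynamics}, Duke Math. J. 131 (2006), 219--247.

\bibitem[Du4]{survey} R. Dujardin, \emph{Geometric methods in holomorphic dynamics}, arXiv:2109.04185.

\bibitem[GZ1]{gz1} V. Guedj and A. Zeriahi, \emph{Intrinsic capacities on compact K\"ahler manifolds}, J. Geom. Anal. 15 (2005), 607--639.

\bibitem[GZ2]{gz2} V. Guedj and A. Zeriahi, \emph{The weighted Monge-Amp\`ere energy of quasiplurisubharmonic functions}, J. Funct. Anal. 250 (2007), 442--482.

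\bibitem[Si]{sibony} N. Sibony, \emph{Dynamique des applications rationnelles de $\mathbf P^k$}, Panor. Synth\`eses 8, Soc. Math. France, 1999, 97--185.

\bibitem[Vu]{vu} D.-V. Vu, \emph{Relative non-pluripolar product of currents}, Ann. Global Anal. Geom. 60 (2021), 269--311; arXiv:2004.11111.

\end{thebibliography}

\end{document}
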